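\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gE}{\mathfrak{E}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gee}{\mathfrak{e}}
\newcommand{\Tate}{\boldsymbol{T}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\psit}{\widetilde{\psi}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
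\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Harm}{Harm}
\DeclareMathOperator{\HL}{HL}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of the Hard Lefschetz theorem\\
for regular twistor $\cD$-modules on K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cT$ be a polarized regular pure twistor $\cD$-module on a K\"ahler
manifold. Mochizuki proved the Hard Lefschetz theorem for the push-forward
of $\cT$ by any holomorphic map which is proper on its support. His main
step identifies the $L^2$-complex of a tame harmonic bundle with the
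de Rham complex of the associated $\cR$-module. We give short proofs of
both results. For the identification, we show that the complex of
$\cR$-modules induced by the $L^2$-complex has only one cohomology sheaf.
For the passage to singular supports, we use the deformation to the
normal cone.
\end{abstract}

\section{Introduction}

\subsection{$L^2$-cohomology and minimal extensions}

Let $H$ be a simple normal crossing hypersurface in a complex manifold $X$
of dimension $n$. We equip $X\setminus H$ with a Poincar\'e like metric.
Thus, where $H=\{z_1\cdots z_\ell=0\}$, the metric is mutually bounded with
$\sum_{j\le\ell}|dz_j|^2/(|z_j|\log|z_j|)^2+\sum_{j>\ell}|dz_j|^2$.
The $L^2$-complex of a polarized variation of Hodge structure on
$X\setminus H$ is its intersection complex, by Zucker \cite{z} for $n=1$,
and by Cattani--Kaplan--Schmid \cite{cks2} and Kashiwara--Kawai \cite{kk2}
in general. This topological statement does not see the Hodge filtration.
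A filtered refinement was announced in \cite{kk1}. Mochizuki \cite{m22}
proved it, for all tame harmonic bundles, and deduced the Hard Lefschetz
theorem for K\"ahler morphisms. The purpose of this paper is to simplify
the proofs of these two theorems.

\subsection{Main results}

\subsubsection{Tame harmonic bundles}

Let $(E,\delbar_E,\theta,h)$ be a tame harmonic bundle on $(X,H)$, and put
$\cX=\CC_\lambda\times X$. We write $\cE$ for the pull back of $E$ to
$\CC_\lambda\times(X\setminus H)$ with the holomorphic structure
$\delbar_E+\lambda\theta^\dagger$, and
\[
 \DD=D''+\lambda D',\qquad D''=\delbar_E+\theta,\qquad
 D'=\del_{E,h}+\theta^\dagger
\]
for its family of flat $\lambda$-connections. All differential forms are
relative to $\CC_\lambda$. The sheaf $\cR=\cR_X$ is locally generated over
$\cO=\cO_\cX$ by the operators $\eth_j=\lambda\del_{z_j}$. Let $\gE$ be the
$\cR$-module underlying the pure twistor $\cD$-module of $E$ (see
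\S\ref{ss:asymptotic}), and let $\DR(\gE)=(\gE\otimes\Omega^\bullet,\DD)$,
placed in degrees $0,\dots,n$.

The $L^2$-complex $\cC^\bullet$ is the complex of sheaves on $\cX$ whose
sections are the $\cE$-valued forms $\alpha$, defined outside $H$ and
holomorphic in $\lambda$, such that $\alpha$ and $\DD\alpha$ are square
integrable locally on $\cX$.

\subsubsection{The comparison theorem}

\begin{thm}[Corollary \ref{cor:comparison}]\label{thm:A}
In the derived category of sheaves of $\cO_{\CC_\lambda}$-modules on $\cX$
there is a canonical isomorphism $\DR(\gE)\simeq\cC^\bullet$. Outside $H$
it is given by the inclusion of the holomorphic forms.
\end{thm}

\subsubsection{The Hard Lefschetz theorem}

For twistor $\cD$-modules we use the terminology of \cite{sab,m07}, with
the signs of \cite{m22}.

\begin{thm}[\S\ref{ss:end}]\label{thm:B}
Let $(\cT,\cS)$ be a polarized regular pure twistor $\cD$-module of weight
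$w$ on a manifold $X$ with a K\"ahler class $\omega$. Let $f:X\to Y$ be a
holomorphic map of complex manifolds, proper on the support of $\cT$. Then
$(\bigoplus_j f^j_\dagger\cT,L_\omega,f_\dagger\cS)$ is a polarized graded
Lefschetz twistor $\cD$-module of weight $w$. That is:
\begin{description}
\item[(a)] $f^j_\dagger\cT$ is a regular pure twistor $\cD$-module of
weight $w+j$ for every $j$.
\item[(b)] For $j\ge0$, the morphism
$L_\omega^j:f^{-j}_\dagger\cT\to f^j_\dagger\cT\otimes\Tate(j)$ is an
isomorphism, and $(-1)^jf_\dagger\cS\circ L_\omega^j$ polarizes the kernel
of $L_\omega^{j+1}$ in $f^{-j}_\dagger\cT$.
\end{description}
\end{thm}

These are Theorems 1.2 and 1.7 of \cite{m22}. We use no result proved in
that paper. We do use the earlier foundations on which it rests, namely the
asymptotic behaviour of tame harmonic bundles and the theory of pure
twistor $\cD$-modules, including projective push-forward \cite{sab,m07}.
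The statements needed are listed in \S\ref{ss:asymptotic} and
\S\ref{s:appendix}. We use neither the $L^2$-theorem nor the purity theorem
of \cite{cks2,kk2}, nor mixed twistor $\cD$-modules.

\subsection{Related works}

In \cite{m22}, Theorem \ref{thm:A} is obtained from a chain of explicit
complexes on a real toric blow-up of $X$. They are cut out by
multi-$V$-filtrations and weight filtrations, and they are compared by
means of the purity theorem. Theorem \ref{thm:B} is reduced there to the
normal crossing case by factoring the class of the exceptional divisor
through a polarized module supported on that divisor. Saito
\cite{sai90,sai22} treated constant coefficients. Villadsen \cite{vil} gave
a simpler proof for Hodge modules with an integral structure. It uses
period maps, and it relies on the reduction in \cite[\S6.3]{m22}.

Several of our tools come from earlier work. The Fourier expansion and the
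integral operators in Lemma \ref{lem:dolbeault} go back to \cite{z}, and
negative Fourier modes are also discarded in \cite{m22}. Comparison with a
nilpotent orbit is the method of \cite{cks2,kk2,m07}. Induced modules are
due to Saito \cite{sai88,sai89}. Lemma \ref{lem:bochner} combines the
Bochner formula for Higgs bundles (see Deng--Hao \cite{dh}) with the idea
of Donnelly--Fefferman \cite{df}. Ohsawa \cite{oh} and Shentu--Zhao
\cite{sz} used estimates of that kind to compute $L^2$-cohomology for other
metrics, and in \cite{sz} they already replace the purity theorem. In
\S\ref{ss:nc} we follow the plan of \cite[\S6.2]{m22}, and \S\ref{ss:end}
is the induction of Saito and Sabbah.

\subsection{An outline of the proof}

We do not look for a chain of complexes joining $\DR(\gE)$ to
$\cC^\bullet$. We prove that $\cC^\bullet\otimes_\cO\cR$ is a resolution of
$\gE\otimes\Omega^n$. This is a statement about stalks, so we may choose
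coordinates and frames freely, and nothing has to be glued.

In a suitable frame, $h$ is comparable to a rotation invariant metric and
$\DD$ is a perturbation of a $\lambda$-connection with constant
coefficients (\S\ref{s:model}). We filter the stalk by the signs of the
Fourier modes. In the directions where the mode is not zero, the ordinary
Dolbeault lemma holds. In the remaining directions the perturbation
disappears, and a linear change of the basis of forms makes the complex
independent of $\lambda$ (\S\ref{s:comparison}). Hence $\lambda=0$ needs no
special treatment. All that is required of this last complex is two
vanishing statements, which follow from one Bochner estimate
(\S\ref{s:invariant}).

Harmonic forms then give Theorem \ref{thm:B} when $Y$ is a point and the
singularities have normal crossings. To descend along a blow-up, we deform
to the normal cone of its center. The nearby cycles consist of the strict
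transform of $\cT$ and of modules which are projective over a base of
smaller dimension. Both kinds satisfy the theorem by induction, and
therefore so does the general fibre (\S\ref{ss:reduction}).

\section{Preliminary}

\subsection{Filtered bundles}

In local arguments we work with germs at $(\lambda_0,0)\in\CC\times\CC^n$,
where $H=\{z_1\cdots z_\ell=0\}$. We put $\Lambda=\{1,\dots,\ell\}$,
$H_j=\{z_j=0\}$ and $H_I=\bigcap_{j\in I}H_j$. We set $t_j=-\log|z_j|$ and
$e_j=dz_j/z_j$ for $j\in\Lambda$, and $e_j=dz_j$ for $j>\ell$.

A filtered bundle is a free $\cO$-module with $\ell$ filtrations which come
from a frame $(v_a)$ and weights $c(a)\in(-1,0]^\Lambda$, as follows. The
$j$-th \emph{order} of $z^mv_a$ is $m_j-c(a)_j$, and the $j$-th filtration
is the one by the $j$-th order. Morphisms do not lower any order. For
$I\subset\Lambda$, let $\Gr^I$ denote the graded object of the restriction
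to $H_I$, taken for the filtrations indexed by $I$. It is a filtered bundle
on $H_I$. The \emph{graded fibre} is the fibre of $\Gr^\Lambda$ at the base
point.

\begin{lem}\label{lem:rank}
Let $\rho$ be a morphism of filtered bundles whose generic rank equals its
rank on the graded fibres. Then $\rho$ is the direct sum of an isomorphism
of filtered bundles and a zero morphism.
\end{lem}
\pf
Choose frames in which $\rho$ is $\mathrm{diag}(1_r,0)$ on the graded
fibres. The upper left block of $\rho$ is an isomorphism of filtered
bundles, by Nakayama's lemma. Use it to clear the two off-diagonal blocks.
The remaining block has generic rank $0$, so it vanishes.
\qed

\subsection{Asymptotic behaviour of tame harmonic bundles}
\label{ss:asymptotic}

For $u=(b,\beta)\in\RR\times\CC$, put
$\gp(\lambda,u)=b+2\,\mathrm{Re}(\lambda\bar\beta)$ and
$\gee(\lambda,u)=\beta-b\lambda-\bar\beta\lambda^2$. For each $\lambda$,
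the map $(\gp,\gee)$ is an $\RR$-linear automorphism of $\RR\times\CC$. We
quote three facts from \cite{m07}.

\begin{description}
\item[(A1)] (Prolongation, \cite[\S8]{m07}.)
Near $(\lambda_0,0)$ the bundle $\cE$ extends to a filtered bundle
$\cP=\cP^{(\lambda_0)}_{0}\cE$, on which $\DD$ is logarithmic and preserves
the filtrations. It has a frame $(v_a)$ with labels
$u(a)\in(\RR\times\CC)^\Lambda$ and weights
$c(a)_j=\gp(\lambda_0,u(a)_j)$ with the following property. In $\Gr^j\cP$,
the span of the $v_a$ with a given label $u_j$ is preserved by $\Res_j\DD$,
and $N_j=\Res_j\DD-\gee(\lambda,u_j)$ is nilpotent on it.

\item[(A2)] (Limit structure, \cite[\S12.2, \S3.7]{m07}.)
The summand of $\Gr^\Lambda\cP|_{z=0}$ with label $u$, together with the
$N_j$, is the germ at $\lambda_0$ of a polarized mixed twistor structure
$\cV_u$ on $\mathbb{P}^1$. The graded object $\Gr^W\cV_u$ comes from a
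polarized mixed Hodge structure, and hence from a nilpotent orbit
\cite{cks1}.

\item[(A3)] (Norm estimate, \cite[\S13.3]{m07}.)
The frame in (A1) can be chosen so that, for every $j$, it splits the
monodromy filtration of $N_1+\dots+N_j$ on $\Gr^{\{1,\dots,j\}}\cP$. Let
$\nu_j(a)$ be the resulting degree of $v_a$. For any such frame, on the
sector $t_1\ge\dots\ge t_\ell$ and uniformly for $\lambda$ near
$\lambda_0$, the metric $h$ is mutually bounded with the metric for which
the frame is orthogonal and
\begin{equation}\label{eq:norm}
 |v_a|^2=\prod_{j\in\Lambda}|z_j|^{-2\gp(\lambda,u(a)_j)}
 (t_j/t_{j+1})^{\nu_j(a)},\qquad t_{\ell+1}=1 .
\end{equation}
The same holds for every other ordering of $\Lambda$.
\end{description}

Let $\cP_+\subset\cP$ consist of the sections all of whose orders are
positive. By definition \cite[\S15]{m07},
\begin{equation}\label{eq:E}
 \gE=\cR\cdot(z_1\cdots z_\ell)^{-1}\cP_+\ \subset\ \cP(*H).
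\end{equation}

\section{A local model of a tame harmonic bundle}\label{s:model}

\subsection{Statement}

\begin{df}
A nilpotent model in $s$ variables is a vector space $V$ with commuting
nilpotent endomorphisms $N_1,\dots,N_s$ and Hermitian metrics $h(t)$,
$t\in\RR_{>0}^s$, such that $(V\otimes\cO,\sum N_je_j,h)$ is a harmonic
bundle on $(\Delta^*)^s$. On the region where all coordinates are at least
$1$, we require that the $N_j$ are bounded and that, for some $C$,
\begin{equation}\label{eq:moderate}
 h(t)\le C\prod_j(t_j/t_j'+t_j'/t_j)^C\,h(t').
\end{equation}
\end{df}

If some of the $t_j$ are set equal to $1$, we obtain a nilpotent model in
the other variables. We call it a \emph{slice}.

\begin{prop}\label{prop:model}
There are nilpotent models $(V_u,N,h_u)$ in $\ell$ variables and an
isomorphism of filtered bundles $\cP\simeq V\otimes\cO$, where
$V=\bigoplus_uV_u$ and $V_u$ has the weights $\gp(\lambda_0,u_j)$, with the
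following properties.
\begin{enumerate}
\item The metric $h$ is mutually bounded with
$h^0=\bigoplus_u\prod_j|z_j|^{-2\gp(\lambda,u_j)}h_u(t)$.
\item Put $R_j=\bigoplus_u(\gee(\lambda,u_j)+N_j)$ and
$\DD^0=\delbar+\lambda\del+\sum_{j\in\Lambda}R_je_j$. Then
$\DD=\DD^0+\sum_{j=1}^nf_je_j$, where the $f_j$ are bounded endomorphisms
of the filtered bundle. For $j\in\Lambda$, $f_j$ strictly raises the $j$-th
order, and $|f_j|=O(|z_j|^\kappa)$ for some $\kappa>0$.
\end{enumerate}
In particular, the $1$-form $\DD-\DD^0$ is bounded.
\end{prop}

\subsection{Construction of the isomorphism}

The homomorphisms $\Gr^W\cV_u\to\cV_u$ which commute with the $N_j$ form
the kernel of a morphism of mixed twistor structures. The functor $\Gr^W$
is exact on these \cite{sim97}. Hence, near $\lambda_0$, the identity of
$\Gr^W\cV_u$ lifts to an isomorphism commuting with the $N_j$. Over
$\CC_\lambda$ we have $\Gr^W\cV_u=V_u\otimes\cO$ with constant $N_j$,
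because a morphism between pure twistor structures of the same weight is a
constant matrix.

The Higgs bundle of the nilpotent orbit in (A2) is
$(V_u\otimes\cO,\sum N_je_j)$. (A common non-zero factor of the $N_j$ is
immaterial, since $V_u$ is graded.) Its Hodge metric $h_u$ depends only on
$t$, and it satisfies (A3) with all labels $0$. After a translation in $t$,
the metric is defined for all $t_j>0$, and (\ref{eq:norm}) holds for all
$t_j\ge1$. This gives (\ref{eq:moderate}) within each sector. The general
case of (\ref{eq:moderate}) follows by cutting the segment from $\log t$ to
$\log t'$ along the walls of the sectors.

Let $\cP^0=V\otimes\cO$, with the $\lambda$-connection $\DD^0$. We have
identified $\Gr^\Lambda\cP^0$ and $\Gr^\Lambda\cP$, with their residues,
along $z=0$. For $\emptyset\ne I\subset\Lambda$, let $\cH_I$ be the
filtered bundle on $H_I$ of graded morphisms $\Gr^I\cP^0\to\Gr^I\cP$.
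Define
\[
 \rho_I:\cH_I\to\cH_I^{\oplus I},\qquad
 \rho_I(g)=(\Res_j\DD\circ g-g\circ R_j)_{j\in I}.
\]

\begin{lem}
The morphism $\rho_I$ satisfies the assumption of Lemma
{\rm\ref{lem:rank}}.
\end{lem}
\pf
Along $z=0$, the graded object of $\cH_I$ is the sum of the spaces
$\Hom(V_u,V_{u'})$ with $\gp(\lambda_0,u'_j-u_j)=0$ for $j\in I$. On such a
space the components of $\rho_I$ are
$\gee(\lambda,u_j'-u_j)+\mathrm{ad}\,N_j$. Either $u_j=u_j'$ for all
$j\in I$, and they are constant, or one of them is invertible. Hence the
rank $r$ of the graded map does not depend on $\lambda$ near $\lambda_0$.

For $\lambda_1\neq0$ outside a countable set, the numbers
$\gee(\lambda_1,u_j)/\lambda_1$ belonging to distinct labels $u_j$ are
distinct modulo $\mathbb{Z}$. The logarithmic connection $\cP|_{\lambda_1}$
is then non-resonant, so it has constant coefficients in some frame.
Moreover, its filtrations are determined by the generalized eigenspaces of
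the residues. Therefore it is isomorphic to $\cP^0|_{\lambda_1}$ as a
filtered bundle with connection, and $\rho_I|_{\lambda_1}$ has rank $r$
everywhere. Thus $r$ is the generic rank.
\qed

We construct a morphism $g:\cP^0\to\cP$, equal to the identity on the
graded fibre, such that $\rho_I(\Gr^Ig)=0$ for all $I\neq\emptyset$. For
$I=\Lambda$ this is possible by Lemma \ref{lem:rank}. We continue by
descending induction on $|I|$. Suppose that the equation holds for all
$I\cup\{k\}$ with $k\in\Lambda\setminus I$. Then $\rho_I(\Gr^Ig)$ has
positive $k$-th order for each such $k$. By Lemma \ref{lem:rank}, it equals
$\rho_I(g')$ for a section $g'$ with the same property. Extend $g'$ to a
morphism $\cP^0\to\cP$ with this property, and subtract it from $g$. This
solves the equation for $I$, and it does not change $\Gr^{I'}g$ unless
$I'\subset I$.

The morphism $g$ is an isomorphism, by which we identify $\cP$ with
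$\cP^0$. Then $\DD-\DD^0=\sum f_je_j$ with filtered endomorphisms $f_j$,
and the equation for $I=\{j\}$ says that $\Gr^jf_j=0$.

\subsection{Estimates}

Consider the sector $t_1\ge\dots\ge t_\ell\ge1$. Call an endomorphism
$\varphi$ of $\cP^0$ \emph{adapted} if, for every $j$, the map
$\Gr^j\varphi$ preserves the decomposition by the label $u_j$, and
$\Gr^{\{1,\dots,j\}}\varphi$ preserves the monodromy filtration of
$N_1+\dots+N_j$.

\begin{lem}\label{lem:adapted}
An adapted endomorphism $\varphi$ is bounded for $h^0$ on the sector. If
also $\Gr^j\varphi=0$, then $|\varphi|=O(|z_j|^\kappa)$ for some
$\kappa>0$.
\end{lem}
\pf
Take a basis $(v_a)$ of $V$ in which $h^0$ is given by (\ref{eq:norm}). The
section $\varphi(v_a)$ is a finite sum of holomorphic multiples of
monomials $z^mv_b$ which occur in its Taylor series. Suppose that such a
monomial exceeds $v_a$ by $o_j\ge0$ in the $j$-th order. If $o_j=0$, then
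$m_j=0$ and $u(b)_j=u(a)_j$. If $o_1=\dots=o_j=0$, then
$\nu_j(b)\le\nu_j(a)$. Hence $|z^mv_b|/|v_a|$ is bounded if all $o_j$
vanish. Otherwise it is $O(t_i^C\prod_{o_j>0}|z_j|^{2\kappa})$ for
$\lambda$ near $\lambda_0$, where $i$ is the first index with $o_i>0$. Both
claims follow.
\qed

Let $(v'_a)$ be a frame of $\cP$ as in (A3), and let $(v_a)$ be its image
in the graded fibre $V$. The automorphism $v_a\mapsto v'_a$ and its inverse
are adapted. Hence $h$ and $h^0$ are mutually bounded on the sector. Both
$\DD$ and $\DD^0$ are flat, and both have the residue $R_k$ on $\Gr^k$.
Therefore $\Gr^kf_j$ commutes with $R_k$ for all $j$ and $k$, which implies
that $f_j$ is adapted. The $N_j$ are adapted too. We apply Lemma
\ref{lem:adapted} on each of the $\ell!$ sectors, and obtain Proposition
\ref{prop:model}.
\qed

\section{Rotation invariant $L^2$-forms}\label{s:invariant}

\subsection{Statement}

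Let $(V,N,h)$ be a nilpotent model in $s\ge1$ variables. In this section,
forms are $V$-valued and invariant under $(S^1)^s$. Their coefficients in
the basis formed from $e_j,\bar e_j$ are functions of $t$. We use the
Poincar\'e metric of $(\Delta^*)^s$ and the Higgs differential
\[
 d=\delbar+\sum N_je_j=-\tfrac12\sum\bar e_j\del_{t_j}+\sum N_je_j .
\]
Put $U_T=(T,\infty]^s$ and $o=(\infty,\dots,\infty)$. Let $\cK$ be the
complex of sheaves on $U_1$ of forms $\alpha$ such that $\alpha$ and
$d\alpha$ are $L^2$ locally on $U_1$. These sheaves are fine. For $T\ge1$
and $J\subset\{1,\dots,s\}$, we set
\[
 K_T(J)=\Gamma\bigl(U_T\cap\{t_j<\infty\text{ for }j\in J\},\cK\bigr).
\]
It is a complex of Fr\'echet spaces. The restriction maps make
$J\mapsto K_T(J)$ a cube of complexes. In the total complex $\Tot$ of a
cube, the term $J$ is shifted upwards by $|J|$ degrees.

\begin{prop}\label{prop:invariant}
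\mbox{}
\begin{enumerate}
\item[\rm(i)] $H^k(K_T(\emptyset))=0$ for $k\ge s$.
\item[\rm(ii)] $H^k(\Tot_JK_T(J))=0$ for $k\le s$.
\end{enumerate}
\end{prop}

The complex in (ii) is an augmented \v{C}ech complex of
$U_T\setminus\{o\}$, so it computes the local cohomology
$H^\bullet_o(\cK)$. Thus (i) and (ii) are the support conditions of an
intersection complex, and they correspond to the invariant part of the
theorem of \cite{cks2,kk2}. We give a direct proof.

\subsection{Two estimates}

Put $\mu=\min_jt_j$ and $\tau=(\sum_j1/t_j)^{-1}$, so that
$\mu/s\le\tau\le\mu$. Fix a large number $M$. We set $w_R=(1+\tau/R)^M$ for
$1\le R\le\infty$, and $w=w_1$. Let $L^2(\rho)$ denote the space of forms
on the whole of $(\Delta^*)^s$ which are square integrable with the weight
$\rho$.

\begin{lem}\label{lem:bochner}
Suppose that $k>s$ and $\rho=w_R$, or that $k<s$ and $\rho=1/w_R$. Any
$k$-form $\alpha$ with $\alpha,d\alpha\in L^2(\rho)$ can be written as
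\[
 \alpha=\alpha'+d\beta,\qquad
 \|\alpha'\|_\rho\le C\|d\alpha\|_\rho,\qquad
 \|\beta\|_\rho\le C\|\alpha\|_\rho,
\]
with $C$ independent of $R$.
\end{lem}
\pf
Let $\varphi_0=-\sum\log t_j$. The metric
$\omega_0=\sqrt{-1}\del\delbar\varphi_0$ is the complete Poincar\'e metric,
and $d\varphi_0$ is bounded for it. The function $\tau$ is concave in $t$.
Hence $\psi=-\log w_R$ is convex in $t$, and so it is plurisubharmonic. We
have $t_i\del_{t_i}\tau=O(\tau)$ and
$t_it_j\del_{t_i}\del_{t_j}\tau=O(\tau)$. Therefore
$0\le\sqrt{-1}\del\delbar\psi\le C\omega_0$, uniformly in $R$. For
$\epsilon>0$, put $\varphi=\psi+\epsilon\varphi_0$ and
$\omega=\sqrt{-1}\del\delbar\varphi$. Then
$\epsilon\omega_0\le\omega\le(C+\epsilon)\omega_0$.

We use the metric $\omega$ on the base and $he^{\mp\varphi}$ on the bundle,
with the upper sign if $k>s$. Since $h$ is harmonic, the K\"ahler
identities of \cite{sim92} give the Bochner formula
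$\Delta''=\Delta'\pm(k-s)$ on $k$-forms, where $\Delta''$ is the Laplacian
of $d$ and $\Delta'\ge0$. Hence
$\|\alpha\|^2\le\|d\alpha\|^2+\|d^*\alpha\|^2$ for smooth $\alpha$ with
compact support.

Replacing the weight $e^{\mp\varphi}$ by $e^{\mp\psi}=\rho$ amounts to
conjugating $d$ by $e^{\pm\epsilon\varphi_0/2}$. This adds to $d$ an
operator of order zero and of norm
$O(\epsilon|d\varphi_0|_\omega)=O(\sqrt\epsilon)$. For a fixed small
$\epsilon$ we obtain
$\|\alpha\|^2_\rho\le C(\|d\alpha\|_\rho^2+\|d^*\alpha\|_\rho^2)$. By
completeness, this holds on the intersection of the domains of $d$ and
$d^*$. The lemma is the usual consequence of such an inequality, $\alpha'$
being the component of $\alpha$ orthogonal to the closed forms. Averaging
makes the solutions invariant.
\qed

Let $\iota$ be the contraction with $\sum\bar z_j\del_{\bar z_j}$, and let
$\mathbf 1=(1,\dots,1)$. We define
\[
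 (B_\pm\alpha)(t)=\pm2\int_0^\infty\iota\alpha(t\pm x\mathbf1)\,dx .
\]
We apply $B_+$ to forms on $U_T$, and $B_-$ to forms supported in
$\{\mu\ge2\}$.

\begin{lem}\label{lem:flow}
If $M$ is large, $B_+$ is bounded for the weight $w$, and $B_-$ is bounded
for the weight $1/w$. The operator $B_-$ also preserves local square
integrability on $U_1\setminus\{o\}$. In all these cases
$dB_\pm+B_\pm d=1$.
\end{lem}
\pf
Parametrize each line in the direction $\mathbf1$ by $\mu$. We have
$|\iota|=O(1/\mu)$. By (\ref{eq:moderate}), the norms and the volume
densities at two points $\mu\le\mu'$ of a line agree up to a factor
$C(\mu'/\mu)^C$. On each line, the two weighted operators are therefore
dominated by the integral kernel $C\min(\mu/\mu',\mu'/\mu)^{M/2-C}/\mu'$.
It is bounded on $L^2(d\mu)$ for large $M$, by Young's inequality in the
variable $\log\mu$. The second claim holds because $B_-\alpha$ on
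$\{\mu\le R\}$ depends only on $\alpha$ on that set. The homotopy formula
follows from $d\iota+\iota d=-\frac12\sum\del_{t_j}$.
\qed

\subsection{Proof of Proposition \ref{prop:invariant}}

\subsubsection{The claim (ii)}

A class in $H^k_o(\cK)$ is represented by a $(k-1)$-form
$\alpha\in\Gamma(U_1\setminus\{o\},\cK)$ such that $d\alpha$ is $L^2$ near
$o$. The class vanishes if $\alpha$ is the sum of an exact form and a
section of $\cK$ on $U_1$. After multiplying by a cut-off function, we may
assume that $\alpha$ is supported in $\{\mu\ge2\}$. Then
$d\alpha\in L^2(1)$. Since $\alpha=dB_-\alpha+B_-d\alpha$, we may replace
$\alpha$ by $B_-d\alpha$, and assume that $\alpha\in L^2(1/w)$.

Let $k\le s$. For finite $R$, the spaces $L^2(1/w_R)$ and $L^2(1/w)$ have
the same elements. Hence Lemma \ref{lem:bochner} gives forms $\alpha_R$
with $d\alpha_R=d\alpha$ and
\[
 \|\alpha_R\|_{1/w_R}\le C\|d\alpha\|_{1/w_R}\le C\|d\alpha\|_1 .
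\]
As $R\to\infty$, the weights $1/w_R$ increase to $1$. Therefore a weak
limit $\alpha'$ of the $\alpha_R$ lies in $L^2(1)$, and $d\alpha'=d\alpha$.
By Lemma \ref{lem:bochner} again, $\alpha-\alpha'=d\beta$ with
$\beta\in L^2(1/w)$. Thus the class vanishes.

\subsubsection{The claim (i)}

We prove (i) by induction on $s$, together with the statement that $\cK$ is
constructible for the stratification of $U_1$ by its faces. (For $s=0$ the
complex is $V$.) Near a point with $t_j<\infty$, we apply the Poincar\'e
lemma in $t_j$. It identifies $\cK$, up to a shift, with the pull back of
the cone of $N_j$ acting on the complex of a slice. Hence $\cK$ is
constructible outside $o$. It follows that $H^k(U_T\setminus\{o\},\cK)$ is
finite dimensional and independent of $T$. By the long exact sequence of
local cohomology, $H^k(U_T,\cK)$ is also independent of $T$. For $k\le s$
it injects into $H^k(U_T\setminus\{o\},\cK)$, by (ii). So constructibility
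at $o$ will follow from (i).

Let $\alpha$ be a closed section of degree $k\ge s$ on $U_T$. It is enough
to show that it is exact on $U_{T+2}$. By Lemma \ref{lem:flow}, a form in
$L^2(w)$ which is closed on $U_{T+2}$ is exact there. Let $\chi$ be a
product of cut-off functions of the $t_j$, supported in $\{\mu\ge T+1\}$
and equal to $1$ on $U_{T+2}$. The form $d(\chi\alpha)$ lies in $L^2(w)$,
since $\mu$ is bounded on its support. By Lemma \ref{lem:bochner}, it
equals $d\beta$ for some $\beta\in L^2(w)$. Thus we may replace $\alpha$ by
$\chi\alpha-\beta$, and assume that $\alpha$ is a closed form in $L^2(1)$.
If $k>s$, it is exact by Lemma \ref{lem:bochner} with $R=\infty$.

Let $k=s$. Take a smooth function $\chi_0$ equal to $1$ on $[0,1]$ and to
$0$ on $[2,\infty)$, and put $\alpha_R=\chi_0(\tau/R)\alpha$. The form
$d\alpha_R$ is $O(|\alpha|)$, and it is supported in $\{R\le\tau\le2R\}$,
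where $w_R\le3^M$. Hence $\|d\alpha_R\|_{w_R}\to0$. Lemma \ref{lem:bochner}
gives $\beta_R$ with $d\beta_R=d\alpha_R$ and
$\|\beta_R\|_1\le\|\beta_R\|_{w_R}\to0$. The closed forms
$\alpha_R-\beta_R$ lie in $L^2(w)$, so they are exact on $U_{T+2}$, and
they converge to $\alpha$ in $L^2(1)$. The Fr\'echet complex
$\Gamma(U_{T+2}\setminus\{o\},\cK)$ has finite dimensional cohomology, so
its exact forms make up a closed subspace. Hence $\alpha$ is exact on
$U_{T+2}\setminus\{o\}$. By (ii), it is exact on $U_{T+2}$.
\qed

\subsection{Holomorphic parameters}\label{ss:parameters}

Given finitely many complex parameters, let $\cO(K(J))$ denote the direct
limit, over $T$ and over polydiscs around a base point, of the spaces of
holomorphic maps to $K_T(J)$. Holomorphic maps on a polydisc lift through
continuous linear surjections of Fr\'echet spaces. Hence Proposition
\ref{prop:invariant} remains true with $\cO(K(J))$ in place of $K_T(J)$.

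\section{De Rham complexes and $L^2$-complexes}\label{s:comparison}

\subsection{Statements}

Each $\cC^k$ is an $\cO$-module, and $\cC^\bullet$ is stable under the
exterior product with the bounded forms $dz_j$. We obtain the induced
complex of right $\cR$-modules
\[
 \cM^\bullet=\cC^\bullet\otimes_\cO\cR,\qquad
 \delta(\alpha\otimes P)=\DD\alpha\otimes P
 +\sum_jdz_j\wedge\alpha\otimes\eth_jP .
\]
The differential does not depend on the coordinates. The same construction
applied to $\DR(\gE)$ is the standard resolution of the right module
$\gE\otimes\Omega^n$, placed in degree $n$. Outside $H$, the inclusion
$\DR(\gE)\otimes_\cO\cR\to\cM^\bullet$ is a quasi-isomorphism; this is the
case $\ell=0$ of Lemma \ref{lem:dolbeault} below. Let $\jmath$ be the
inclusion of the complement of $\CC_\lambda\times H$ in $\cX$. Restriction
gives an $\cR$-linear map
\[
 \mathrm{res}:\cH^n(\cM^\bullet)\longrightarrow\jmath_*(\cE\otimes\Omega^n).
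\]

\begin{thm}\label{thm:induced}
We have $\cH^k(\cM^\bullet)=0$ for $k\ne n$. The map $\mathrm{res}$ is
injective, and its image is $\gE\otimes\Omega^n$.
\end{thm}

\begin{cor}\label{cor:comparison}
Theorem {\rm\ref{thm:A}} holds.
\end{cor}
\pf
Since $\cR$ is flat over $\cO$, the functor $\otimes^L_\cR\cO$ recovers a
complex from its induced complex. Hence
\[
 \cC^\bullet\simeq\cM^\bullet\otimes^L_\cR\cO
 \simeq(\gE\otimes\Omega^n)[-n]\otimes^L_\cR\cO\simeq\DR(\gE).
\]
No choice is involved. Outside $H$ this is inverse to the inclusion, by the
definition of $\mathrm{res}$.
\qed

\subsection{Decomposition by the signs of the orders}

We prove Theorem \ref{thm:induced} on the stalk at $(\lambda_0,0)$, using
Proposition \ref{prop:model}. For $J\subset\Lambda$, let $C(J)$ be the
space of germs at $(\lambda_0,0)$ of sections of $\cC^\bullet$ on the
complement of $\bigcup_{j\in J}H_j$. Thus no growth condition is imposed
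along these components. We write $\xi_j$ for $\eth_j$, and we put
\[
 M(J)=C(J)[\xi_1,\dots,\xi_n],\qquad
 \delta=\DD^0+\sum_jf_je_j+\sum_j\xi_jdz_j .
\]
The stalk of $\cM^\bullet$ is $M(\emptyset)$. The $L^2$-conditions are
unchanged if we replace $(h,\DD)$ by $(h^0,\DD^0)$.

We write forms in the basis given by $e_j,\bar e_j$, and expand the
coefficients in Fourier series in the angles $\arg z_j$ $(j\in\Lambda)$. A
term of mode $m$ with values in $V_u$ is given the $j$-th order
$m_j-\gp(\lambda_0,u_j)$. This order is non-negative exactly when
$m_j\ge0$. Let $\sigma\in\{-,0,+,*\}^\Lambda$, where $\sigma_j=*$ is
allowed only for $j\in J$. We define $M_\sigma(J)$ to be the space of
elements whose $j$-th orders are all negative, zero, positive or
non-negative, according as $\sigma_j$ is $-$, $0$, $+$ or $*$.

The projection onto $M_\sigma(J)$ is orthogonal for $h^0$ and commutes with
$\DD^0$, so it preserves $M(J)$. The differential $\delta$ lowers no order.
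Hence $M_\sigma(J)$ is a subquotient of the complex $M(J)$, and we denote
its differential by $\delta_\sigma$. In particular, $M(\emptyset)$ has a
finite filtration whose graded pieces are the $M_\sigma(\emptyset)$ with
$\sigma\in\{-,0,+\}^\Lambda$. We put
\[
 S=\{j\in\Lambda\mid\sigma_j=0\},\qquad s=|S|,\qquad
 S'=\{1,\dots,n\}\setminus S .
\]
For $j\in S$, the terms $f_je_j$ and $\xi_jdz_j=\xi_jz_je_j$ strictly raise
the $j$-th order. Therefore they do not contribute to $\delta_\sigma$.

\subsection{Dolbeault's lemma for the non-zero orders}

\begin{lem}\label{lem:dolbeault}
In $M_\sigma(J)$, consider the elements which, for all $j\in S'$, contain
no $\bar e_j$ and are holomorphic in $z_j$. They form a quasi-isomorphic
subcomplex. In particular, $M_\sigma(\emptyset)$ is acyclic if some
$\sigma_j$ is $-$.
\end{lem}
\pf
We treat one $j\in S'$ at a time. First let $j\in\Lambda$. Put
$A=\bar z_j\del_{\bar z_j}$, and let $\iota$ be the contraction with this
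vector field, so that $\iota\delta_\sigma+\delta_\sigma\iota=A$. On the
mode $m=m_j$ we have $A=-\frac12(\del_t+m)$, where $t=t_j$. An inverse is
the convolution
\[
 (G\phi)(t)=-2\int_{-\infty}^te^{-m(t-t')}\phi(t')\,dt'\quad(m\ge0),\qquad
 (G\phi)(t)=2\int_t^\infty e^{-m(t-t')}\phi(t')\,dt'\quad(m<0).
\]
Given a germ, take a cut-off function $\chi(|z_j|)$ which equals $1$ near
$0$ and has compact support in the disc where the germ is defined. Put
$B=G\chi\iota$.

We check that $B$ preserves square integrability. If $\sigma_j=\pm$, then
$|m-\gp(\lambda,u_j)|\ge\kappa>0$ for all modes which occur and all
$\lambda$ near $\lambda_0$. By (\ref{eq:moderate}), the kernel of $G$,
measured in our metrics, is then at most $C(1+|t-t'|)^Ce^{-\kappa|t-t'|}$,
uniformly in $m$ and in the other variables. So $G$ is bounded by Young's
inequality. If $j\in J$ and $m\ge0$, only bounded intervals of $t$ matter,
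and the claim is clear. (We do not need $\sigma_j=-$ with $j\in J$.)

The operator $z_j\del_{z_j}-A$ is the multiplication by $m$, which commutes
with $G\chi$. Also $AG\chi=\chi$ and $G\chi A=\chi-G\circ(A\chi)$. Hence
\[
 \DD^0B+B\DD^0=\chi-\iota\circ(\bar e_j+\lambda e_j)\circ G\circ(A\chi).
\]
This operator preserves square integrability too, so $B$ preserves
$M_\sigma(J)$. For $j>\ell$ we take $A=\del_{\bar z_j}$ and the Cauchy
transform $G$ in $z_j$. The same conclusion holds, because $h^0$ and
$\DD^0$ are invariant under translation in $z_j$.

The chain map $P=1-\delta_\sigma B-B\delta_\sigma$ satisfies
$\iota P=\iota-AB=(1-\chi)\iota$. Near $z_j=0$ we therefore have
$\iota P=0$, and also $AP=\iota P\delta_\sigma+\delta_\sigma\iota P=0$. So
$P$ takes values in the subcomplex killed by $\iota$ and $A$, and it is the
identity on that subcomplex. It follows that the inclusion of the
subcomplex is a quasi-isomorphism on germs. The operator $B$ preserves the
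conditions already imposed in the other variables. Finally, a holomorphic
section of negative order is not $L^2$, which gives the last claim.
\qed

\subsection{Reduction to the rotation invariant forms}

From now on, no $\sigma_j$ is $-$. Let $K_u$ denote the complexes of
\S\ref{s:invariant} for the slice of $(V_u,N,h_u)$ in the variables indexed
by $S$; if $S=\emptyset$, we put $K_u=V_u$. We use $\lambda$ and
$(z_j)_{j\in S'}$ as holomorphic parameters. Let $z^{[u]}$ be the product
of the $z_j$ for which $\sigma_j=+$ and $\gp(\lambda_0,u_j)=0$.

\begin{lem}\label{lem:reduced}
The complex $M_\sigma(J)$ has a quasi-isomorphic subcomplex of the form
\[
 Q_\sigma(J)=\bigoplus_{u_j=0\ (j\in S)}z^{[u]}\,
 \cO\bigl(K_u(J\cap S)\bigr)\otimes\bigwedge(e_j\mid j\in S')
 \otimes\CC[\xi_1,\dots,\xi_n],
\]
compatibly with the restriction maps in $J$. Its differential is
$d+\sum_{j\in S'}\xi_jdz_j+\sum_{j\in S'}e_j\nabla_j$, where $d$ is the
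differential of $K_u$, and the operators $\nabla_j$ do not involve $\xi$.
\end{lem}
\pf
Let $k\in S$. Only the mode $m_k=0$ occurs, so
$z_k\del_{z_k}=\bar z_k\del_{\bar z_k}$ on $M_\sigma(J)$. Let $\iota'$ be
the contraction with $z_k\del_{z_k}-\lambda\bar z_k\del_{\bar z_k}$. It is
bounded, and $\iota'\delta_\sigma+\delta_\sigma\iota'=R_k$. Thus $R_k$ is a
null-homotopic chain map. It is nilpotent on the part with $u_k=0$. On the
other part it has a bounded inverse, because $\gp(\lambda_0,u_k)=0$ and
$u_k\ne0$ force $\gee(\lambda_0,u_k)\ne0$. So both parts are subcomplexes,
and the second is acyclic. We keep the first part for every $k\in S$, and
pass to the subcomplex of Lemma \ref{lem:dolbeault}, on which the same
argument applies.

The part of the differential in the directions of $S$ is now
\[
 \sum_{k\in S}\Bigl(-\tfrac12(\bar e_k+\lambda e_k)\del_{t_k}+N_ke_k\Bigr).
\]
The substitution $\bar e_k+\lambda e_k\mapsto\bar e_k$, $e_k\mapsto e_k$ is
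holomorphic in $\lambda$, and it is bounded together with its inverse. It
turns this operator into $d$.

It remains to identify the $L^2$-conditions. When the $z_j$
$(j\in\Lambda\setminus S)$ vary in compact annuli, $h^0$ is mutually
bounded with the metric of the slice. So an element of our subcomplex is a
holomorphic function of the parameters, for non-zero $z_j$, with values in
the locally square integrable forms on the slice. Its Laurent series has no
negative powers. Hence it extends over $z_j=0$, and the extension is
divisible by $z^{[u]}$. Conversely, such a holomorphic function satisfies
the $L^2$-condition. Indeed, for $\sigma_j=+$ its norm contains a factor
$|z_j|^\kappa$, which absorbs the powers of $t_j$ allowed by
(\ref{eq:moderate}), and for $\sigma_j=*$ there is no condition along
$H_j$. The parts of $\delta_\sigma$ in the directions of $S'$ preserve
these holomorphic functions, because the $R_j$ and $f_j$ are bounded.
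Hence the condition on $\delta_\sigma\alpha$ is equivalent to the condition
on $d\alpha$.
\qed

\begin{lem}\label{lem:degrees}
\mbox{}
\begin{enumerate}
\item[\rm(i)] If $S=\emptyset$, the cohomology of $M_\sigma(J)$ lies in
degree $n$.
\item[\rm(ii)] If $S\ne\emptyset$, the cohomology of $M_\sigma(\emptyset)$
lies in degrees $<n$.
\item[\rm(iii)] If $S\ne\emptyset$, the cohomology of
$\Tot_{J\subset S}M_\sigma((\Lambda\setminus S)\cup J)$ lies in degrees
$>n$.
\end{enumerate}
\end{lem}
\pf
Filter $Q_\sigma$ by the degree in $(\xi_j)_{j\in S'}$ minus the degree in
$(e_j)_{j\in S'}$. This filtration is increasing, exhaustive and bounded
below, and the graded differential is $d+\sum_{j\in S'}\xi_jdz_j$. The
second term is the Koszul differential of the sequence formed by the
$z_j\xi_j$ $(j\in\Lambda\setminus S)$ and the $\xi_j$ $(j>\ell)$. These
elements involve disjoint sets of variables, so the sequence is regular.
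Hence the Koszul cohomology lies in degree $n-s$. It is a direct sum,
indexed by $u$ and by monomials in $\xi$, of complexes $\cO(K_u)$ in which
some of the parameters $z_j$ are set to $0$. The claims now follow from
Proposition \ref{prop:invariant} and \S\ref{ss:parameters}, after a shift
by $n-s$.
\qed

\subsection{Proof of Theorem \ref{thm:induced}}

\subsubsection{The degrees at least $n$}

The piece $M_{(+,\dots,+)}(\emptyset)$ is a subcomplex of $M(\emptyset)$.
By Lemma \ref{lem:dolbeault} and Lemma \ref{lem:degrees} (ii), the quotient
has no cohomology in degrees $\ge n$. By Lemma \ref{lem:reduced}, the
subcomplex is quasi-isomorphic to $\cP_+\otimes\Omega^\bullet(\log H)[\xi]$.
Hence $H^k(M(\emptyset))=0$ for $k>n$, and $H^n(M(\emptyset))$ is generated
over $\cR$ by $\cP_+\otimes\Omega^n(\log H)$. By (\ref{eq:E}), the image of
$\mathrm{res}$ is $\gE\otimes\Omega^n$.

\subsubsection{The degrees at most $n$}

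Let $F(J)\subset M(J)$ be the subcomplex on which all orders are
non-negative. By Lemma \ref{lem:dolbeault}, $F(\emptyset)\to M(\emptyset)$
is a quasi-isomorphism. For disjoint $I,J\subset\Lambda$ with
$I\ne\emptyset$, we put $\Phi(I,J)=\Tot_{J'\subset I}F(J\cup J')$. We claim
that the cohomology of $\Phi(I,J)$ lies in degrees $>n$.

Suppose first that $I\cup J=\Lambda$. We filter by the signs of the orders
indexed by $I$ only. The graded pieces have $\sigma_j=*$ on $J$ and
$\sigma_j\in\{0,+\}$ on $I$. If $\sigma_j=+$ for some $j\in I$, the piece
is acyclic: by Lemma \ref{lem:reduced}, the edges of the cube in the
direction $j$ are quasi-isomorphisms. Otherwise $S=I$, and Lemma
\ref{lem:degrees} (iii) applies. The general case follows by descending
induction on $|I\cup J|$, from the triangles
\[
 \Phi(I\cup\{j\},J)\longrightarrow\Phi(I,J)\longrightarrow
 \Phi(I,J\cup\{j\})\stackrel{+1}{\longrightarrow}.
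\]

The case $|I|=1$ of the claim says that each $F(J)\to F(J\cup\{j\})$ is
injective on $H^k$ for $k\le n$. So is $F(\emptyset)\to F(\Lambda)$. The
complex $F(\Lambda)=M_{(*,\dots,*)}(\Lambda)$ has cohomology only in degree
$n$, by Lemma \ref{lem:degrees} (i). Thus $H^k(M(\emptyset))=0$ for $k<n$.
The map $\mathrm{res}$ factors through $H^n(F(\Lambda))$, and it remains to
see that it is injective there.

By the proof of Lemma \ref{lem:degrees}, a class in $H^n(F(\Lambda))$ is
represented by a finite sum $\sum_av_a\xi^a\,e_1\wedge\dots\wedge e_n$.
Here $a\in\mathbb{Z}_{\ge0}^\Lambda$, and $v_a\in V\otimes\cO$ does not
depend on $z_j$ if $a_j>0$. Its image is
$\sum_a(-\eth)^a(v_a/z_1\cdots z_\ell)\,dz_1\wedge\dots\wedge dz_n$. Take
$a$ maximal with $v_a\ne0$, and put $I=\{j\mid a_j>0\}$. In the Laurent
expansion of the image in $(z_j)_{j\in I}$, the coefficient of
$\prod_{j\in I}z_j^{-a_j-1}$ is
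\[
 \pm\prod_{j\in\Lambda\setminus I}z_j^{-1}\cdot
 \prod_{j\in I}\prod_{i=1}^{a_j}(\Res_j\DD-i\lambda)\,v_a .
\]
An eigenvalue $\gee(\lambda,u_j)-i\lambda$ vanishes identically only if
$u_j=(-i,0)$. This is excluded, since $\gp(\lambda_0,u_j)>-1$. Hence the
coefficient is not zero, and Theorem \ref{thm:induced} is proved.
\qed

\section{Hard Lefschetz theorem}

\subsection{Statement}

Let $c$ be the class of a closed real $(1,1)$-form. We write $\HL(\cT,f,c)$
for the conclusion of Theorem \ref{thm:B} with $c$ in place of $\omega$. We
denote by $a$ the map from any manifold to a point, and abbreviate
$\HL(\cT,a,c)$ to $\HL(\cT,c)$. In this section, a \emph{module} means a
polarized regular pure twistor $\cD$-module. The facts (B1)--(B4) are
stated in \S\ref{s:appendix}.

\begin{thm}\label{thm:absolute}
$\HL(\cT,\omega)$ holds for every module $\cT$ with compact support on a
K\"ahler manifold $(X,\omega)$.
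\end{thm}

\subsection{The normal crossing case}\label{ss:nc}

\begin{prop}\label{prop:nc}
Theorem {\rm\ref{thm:absolute}} holds if $X$ is compact and $\cT$ is
associated with a tame harmonic bundle on $(X,H)$.
\end{prop}
\pf
As in \cite{z,kk2}, take a Poincar\'e like K\"ahler form
$\widetilde\omega=\omega+\sqrt{-1}\del\delbar\varphi$ with $d\varphi$
bounded. It is complete. Let $\Delta$ be the Laplacian of $D''$, and let
$\Harm^k$ be its kernel on square integrable $k$-forms. By the K\"ahler
identities \cite{sim92}, for each $\lambda$,
\begin{equation}\label{eq:kahler}
 \DD\DD^*+\DD^*\DD=(1+|\lambda|^2)\Delta,\qquad
 \DD (D'')^*+(D'')^*\DD=\Delta .
\end{equation}
By completeness, the spectral projections of $\Delta$ commute with $\DD$.

The sheaves $\cC^k$ are fine along $X$. Hence, by Theorem \ref{thm:A}, the
direct image of $\cC^\bullet$ on $\CC_\lambda$ has the coherent cohomology
sheaves $a^{k-n}_\dagger\gE$. Let $\mathsf H$ be the spectral subspace of
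$\Delta$ for $[0,1]$. The holomorphic maps from open subsets of
$\CC_\lambda$ to $\mathsf H$ form a direct summand of that direct image.
Reducing it modulo $\lambda$, we see that the complex $(\mathsf H,D'')$ of
bounded operators has finite dimensional cohomology. Therefore $\Harm^k$ is
finite dimensional, and $\Delta$ has a bounded inverse $G$ on its
orthogonal complement. By (\ref{eq:kahler}), the operator $(D'')^*G$
contracts that complement for all $\lambda$ at once. We obtain
\begin{equation}\label{eq:harm}
 a^{k-n}_\dagger\gE\simeq\Harm^k\otimes\,\cO_{\CC_\lambda}.
\end{equation}

For $\lambda\ne0$, the product with $\omega$ is a cup product, up to a
power of $\lambda$. So it commutes with the isomorphism of Theorem
\ref{thm:A} on cohomology. This extends over $\lambda=0$, because the
sheaves (\ref{eq:harm}) are locally free. On $\cC^\bullet$ the products
with $\omega$ and $\widetilde\omega$ are homotopic, by the bounded form
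$\sqrt{-1}\del\varphi$. Thus $L_\omega$ corresponds to
$L_{\widetilde\omega}$ under (\ref{eq:harm}).

We compare the sesqui-linear pairings by the argument of
\cite[\S6.2]{m22}. By continuity, it is enough to do this at the points
$\lambda_1$ of the unit circle such that (B3) applies to $\pm\lambda_1$.
Both complexes of Theorem \ref{thm:A} are flat over $\cO_{\CC_\lambda}$.
Hence their reductions at $\pm\lambda_1$ are isomorphic, and they are
intersection complexes. The pairing of $\cT$ pairs the reduction of
$\DR(\gE)$ at $\lambda_1$ with the conjugate of the one at $-\lambda_1$,
with values in the complex of currents on $X$. The metric $h$ and the
exterior product do the same for $\cC^\bullet$. Indeed, the product of two
$L^2$-forms is integrable, and Stokes' formula holds by completeness. The
two pairings agree outside $H$. They are morphisms from an intersection
complex to the dual of another, so they agree on $X$.

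Consequently the pairing on (\ref{eq:harm}) is given by the same integral
of harmonic forms as when $H=\emptyset$. The operator
$L_{\widetilde\omega}$ and its adjoint are bounded and preserve harmonic
forms. Hence the proof of the Hodge--Simpson theorem \cite[\S2.2]{sab},
which from here on uses only the pointwise Lefschetz decomposition and the
pointwise Hodge--Riemann relations, gives $\HL(\cT,\omega)$.
\qed

\subsection{Descent along a blow-up}\label{ss:reduction}

In this subsection, we assume Theorem \ref{thm:absolute} for supports of
dimension less than $N$.

\subsubsection{Modules which are projective over a smaller base}

\begin{lem}\label{lem:small}
Let $\pi:X'\to X$ be projective, with a relatively ample class $\eta$, and
let $\omega$ be a K\"ahler class on $X$. Let $\cT$ be a module on $X'$ with
compact support $Z$, such that $\dim\pi(Z)<N$. Then
$\HL(\cT,\pi^*\omega+\epsilon\eta)$ holds for all small $\epsilon>0$.
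\end{lem}
\pf
By (B2), $A^k=a^k_\dagger\cT$ has a decreasing Leray filtration with graded
pieces $A^{i,j}=a^i_\dagger\pi^j_\dagger\cT$, where $i+j=k$. We apply the
assumption to the primitive parts of the $\pi_\dagger^j\cT$. It shows that
$\bigoplus A^{i,j}$, with the graded operators $L_1$ and $L_2$ induced by
$\omega$ and $\eta$ and the graded duality $\cS_0$, is a polarized
bi-graded Lefschetz twistor structure. Restricting the action of
$\mathfrak{sl}_2\times\mathfrak{sl}_2$ to the diagonal, we see that
$(L_1+L_2,\cS_0)$ is a polarized graded Lefschetz structure for the total
degree \cite[\S2.1]{sab}.

Each $A^k$ is an extension of pure structures of weight $w+k$. So it is
pure, and we may split the filtration. Let $\gamma$ act on $A^{i,j}$ by
$\epsilon^{i/2}$. The operator $L_{\pi^*\omega}$ raises the index $i$ by at
least $2$, and $L_\eta$ does not lower it. The duality $a_\dagger\cS$ pairs
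the indices $i$ and $i'$ trivially if $i+i'>0$. Hence, as $\epsilon\to0$,
\[
 \epsilon^{-1}\gamma\,L_{\pi^*\omega+\epsilon\eta}\,\gamma^{-1}
 \longrightarrow L_1+L_2,\qquad
 (\gamma^{-1})^*\circ a_\dagger\cS\circ\gamma^{-1}\longrightarrow\cS_0 .
\]
These limits take place in finite dimensional spaces of morphisms. The
Lefschetz property and the positivity are open conditions, and the lemma
follows.
\qed

\subsubsection{Deformation to the normal cone}

Let $\cT$ be a module on $(X,\omega)$ with compact strict support $Z$ of
dimension $N$. Let $W\subset X$ be a closed submanifold which does not
contain $Z$. Let $\widetilde X$ be the blow-up of $X$ along $W$, and let
$\widetilde Z$ be the strict transform of $Z$. By (B1), there is a unique
module $\widetilde\cT$ with strict support $\widetilde Z$ which agrees
generically with $\cT$.

\begin{prop}\label{prop:descent}
Suppose that $\HL(\widetilde\cT,c)$ holds for every K\"ahler class $c$ on a
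neighbourhood of $\widetilde Z$. Then $\HL(\cT,\omega)$ holds.
\end{prop}
\pf
Let $\pi:X'\to X\times\CC$ be the blow-up along $W\times\{0\}$, with
exceptional divisor $P$, and let $\eta=c_1(\cO(-P))$. Let
$p:X\times\CC\to X$ and $q:X'\to\CC$ be the projections. We have
$q^{-1}(0)=\widetilde X\cup P$. Put
$c_\epsilon=\pi^*p^*\omega+\epsilon\eta$. For small $\epsilon>0$, its
restriction to $\widetilde X$ is a K\"ahler class near $\widetilde Z$.

The triple $p^*\cT$ is the module associated with the pull back of the
harmonic bundle of $\cT$, because the construction in (B1) commutes with
the product by $\CC$. Let $\cT'$ be the module on $X'$ which agrees
generically with $p^*\cT$ and whose strict support is the strict transform
of $Z\times\CC$. This support is proper over $\CC$.

Consider the strict components of the modules $P\Gr^W_k\psit_{q,u}\cT'$. Up
to the integer shifts of $u$, there are finitely many of them. Outside $P$,
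the module $\cT'$ is $p^*\cT$. There its nearby cycles reduce to one copy
of $\cT$, on which the nilpotent operator vanishes. So one of the
components is $\widetilde\cT$, and all the others are supported in $P$. The
supports of the latter are mapped by $\pi$ into $(Z\cap W)\times\{0\}$,
which has dimension less than $N$. By the hypothesis and Lemma
\ref{lem:small}, we can fix $\epsilon$ so that all the components satisfy
$\HL(\,\cdot\,,c_\epsilon)$.

We apply (B4) to the map $q$ and the coordinate $g$ of $\CC$. It shows that
the $q^j_\dagger\cT'$ are strict near $g=0$, and that
$\bigoplus_{j,k}\Gr^W_k\psit_{g,u}q^j_\dagger\cT'$ is a polarized bi-graded
Lefschetz twistor structure.

It remains to compute this structure. By (B1) and (B2), $\pi_\dagger\cT'$
is the direct sum of $p^*\cT$ and of shifted modules supported in
$\{g=0\}$. Hence, after localization along $g=0$, the triple
$q^j_\dagger\cT'$ becomes the constant family with fibre $a^j_\dagger\cT$.
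In particular, this fibre is strict. The class $\eta$ vanishes where
$g\ne0$. So $L_{c_\epsilon}$ equals $L_\omega$ there, and hence on the
localization. The functors $\psit_{g,u}$ depend only on the localization.
Thus the unipotent nearby cycles are
$(\bigoplus_ja^j_\dagger\cT,L_\omega,a_\dagger\cS)$, with vanishing
nilpotent operator. They lie entirely in $\Gr^W_0$, and $\HL(\cT,\omega)$
follows.
\qed

\subsection{End of the proofs}\label{ss:end}

\subsubsection{Proof of Theorem \ref{thm:absolute}}

We may assume that $\cT$ has a strict support $Z$, and we use induction on
$N=\dim Z$. The case $N=0$ is the definition of a polarization. By (B1),
$\cT$ comes from a tame harmonic bundle on $Z\setminus Z_1$, for some
nowhere dense analytic subset $Z_1$. We shrink $X$ around $Z$. By embedded
resolution \cite{wl}, finitely many blow-ups with smooth centers over $Z_1$
make the strict transform of $Z$ smooth, and make the inverse image of
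$Z_1$ a simple normal crossing hypersurface in it. By (B2) and Proposition
\ref{prop:nc}, the last transform of $\cT$ satisfies the theorem for every
K\"ahler class. We apply Proposition \ref{prop:descent} once for each
blow-up.
\qed

\subsubsection{Proof of Theorem \ref{thm:B}}

Again we may assume that $\cT$ has a strict support $Z$, and we use
induction on $\dim Z$. Suppose that $f(Z)$ is a point $y$, with inclusion
$i_y$. The push-forward of $\cT$ by the graph of $f$ is a module supported
in $X\times\{y\}$. By (B2), it comes from $X\times\{y\}$. Hence
$f_\dagger\cT=i_{y\dagger}a_\dagger\cT$, and Theorem \ref{thm:absolute}
applies.

Suppose that $\dim f(Z)>0$, and let $g$ be a holomorphic function on an
open subset of $Y$. We treat the components of $Z$ over this subset
separately. If $g\circ f$ is not identically zero on a component, the
nearby cycles along $g\circ f$ have supports of smaller dimension. So the
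hypothesis of (B4) holds by induction. Each point of $Y$ is a zero of such
a function, and hence the $f^j_\dagger\cT$ are strict. If $g\circ f$
vanishes on the component, then by (B2) the push-forward of
$f^j_\dagger\cT$ by the graph of $g$ comes from the zero fibre, and there
is nothing more to check.

The conclusions of (B4) for all $g$ are the defining conditions of a
regular pure twistor $\cD$-module, which gives (a). They also show that
$L^j_\omega$ is an isomorphism on nearby and vanishing cycles, so that it
is an isomorphism. On the primitive parts they are the defining conditions
of a polarization; components supported at a point are seen by the
vanishing cycles. This gives (b).
\qed

\section{Appendix: quoted results on pure twistor $\cD$-modules}
\label{s:appendix}

As above, a module is a polarized regular pure twistor $\cD$-module. We
write $\psit_{g,u}$ and $\phi_g$ for the nearby and vanishing cycles, $W$
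for their monodromy filtrations, and $P\Gr^W$ for the primitive parts.

\begin{description}
\item[(B1)] (\cite[Theorem 19.6]{m07}.)
The modules of a given weight with strict support $Z$ correspond, by
restriction, to the tame harmonic bundles defined on smooth Zariski open
subsets of $Z$. In the normal crossing case, the underlying $\cR$-module is
(\ref{eq:E}). In general, the module is the component with strict support
$Z$ of the push-forward from a resolution.

\item[(B2)] (\cite[Chapters 4 and 6]{sab}, \cite{m07}.)
$\HL(\cT,\pi,\eta)$ holds if $\pi$ is projective and $\eta$ is the first
Chern class of a relatively ample line bundle. Consequently
$\pi_\dagger\cT$ splits into its cohomology objects, and the Leray spectral
sequence of a further push-forward degenerates. For a closed submanifold,
the push-forward identifies the modules on it with the modules supported in
it.

\item[(B3)] (\cite[Chapter 3]{sab}, \cite{m07}.)
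For $\lambda_1\ne0$ outside a countable set, $\gE/(\lambda-\lambda_1)\gE$
is the regular minimal extension of its restriction to $X\setminus H$. Its
de Rham complex is therefore an intersection complex.

\item[(B4)] (\cite[\S6.3]{sab}, \cite{m07}, after
\cite[Proposition 5.3.4]{sai88}.)
Let $f:X\to Y$ be proper on the support of a module $\cT$, and let $c$ be
the class of a closed real $(1,1)$-form on $X$. Let $g$ be a holomorphic
function on $Y$ such that no strict component of $\cT$ is supported in
$\{g\circ f=0\}$. Suppose that
$\HL(P\Gr^W_k\psit_{g\circ f,u}\cT,f,c)$ holds for all $k$ and $u$. Then,
near $\{g=0\}$, the $f^j_\dagger\cT$ are strict and holonomic, and they are
regular and strictly $S$-decomposable along $g$. Moreover,
\[
 \bigoplus_{j,k}\Gr^W_k\psit_{g,u}f^j_\dagger\cT
 \qquad\text{and}\qquad
 \bigoplus_{j,k}\Gr^W_k\phi_gf^j_\dagger\cT,
\]
with $L_c$, the nilpotent operator and the induced duality, are polarized
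bi-graded Lefschetz twistor $\cD$-modules.
\end{description}

The statement (B4) is the inductive step in the proof of (B2).
Projectivity enters that step only through the hypothesis stated above, as
we briefly recall. The hypothesis makes the $E_1$-term of the spectral
sequence of $(\psit\cT,W)$ under $f_\dagger$ a polarized bi-graded
Lefschetz module. This property passes to $E_2$, and the later
differentials vanish by weights. So $f_\dagger\psit\cT$ is strict, and the
same holds for $\phi$. It follows that $\psit$ and $\phi$ commute with
$f^j_\dagger$, and $S$-decomposability results from
\cite[Proposition 2.1.19]{sab}. The step is used for non-projective maps in
the same way in \cite[\S6.1]{m22} and \cite{sai22}.

\end{document}
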